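\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\nd}{\bar d}

\title{Minimising the number of edge-disjoint cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edge-disjoint copies of $K_r$ must a graph with a given number of vertices and edges contain? For large $r$ we find the asymptotic answer at every edge density above the Tur\'an density, apart from two intervals that make up an $O(\log r/r)$ fraction of the range. The minimum is attained by a clique joined to a balanced complete multipartite graph, whose number of parts depends on the density. For every $r$ and every density we determine the minimum up to an absolute constant factor.
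\end{abstract}

\section{Introduction}

Tur\'an \cite{turan} determined the largest number $t_{r-1}(n)$ of edges in a $K_r$-free graph on $n$ vertices. There are several ways to measure how far a denser graph is from being $K_r$-free. One may count its copies of $K_r$; the asymptotic minimum was found by Razborov \cite{razborov} for triangles and by Reiher \cite{reiher} in general. One may count the edges that lie in such copies. For triangles, this minimum was found asymptotically by F\"uredi and Maleki \cite{FM}, and exactly for large $n$ by Gruslys and Letzter \cite{GL}, who asked what happens for larger cliques.

This paper concerns a third measure: the largest number $\nu_r(G)$ of pairwise edge-disjoint copies of $K_r$ in $G$. Let $\phi_r(n,e)$ be the minimum of $\nu_r(G)$ over graphs with $n$ vertices and $e$ edges, and write $e=t_{r-1}(n)+k$. Adding $k$ edges to the Tur\'an graph, and counting the edges used by a packing, gives
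\begin{equation}\label{eq:trivial}
\phi_r(n,e)\le\min\Big\{k,\ e\Big/\binom r2\Big\}.
\end{equation}

The study of $\phi_3$ goes back to Erd\H{o}s \cite{erdos71}. Gy\H{o}ri \cite{gyori} proved that $\phi_r(n,e)=k-O_r(k^2/n^2)$ when $k=o(n^2)$, and Bai, He, Ma and Yan \cite{BHMY} recently found the sharp constant in the second term for $n\ll k\ll n^2$. Over the whole range, Gy\H{o}ri conjectured that $\phi_r(n,e)\ge 2k/r-o(n^2)$. This was proved by Kr\'al', Lidick\'y, Martins and Pehova \cite{KLMP} for $r=3$, and by Balogh and Wigal \cite{BW} for all $r$. The bound is tight at the Tur\'an graph and at the complete graph. For the densities in between, the problem of finding the true value is raised in \cite{BLPPPV} for triangles and in \cite{BW,BHMY} for all cliques; Balogh and Wigal remark that they have no conjecture.

It is convenient to work with the density of non-edges, so we write $e=(1-\eps)n^2/2$, where $0\le\eps\le 1/(r-1)$. Consider the following example. Given $1\le s\le r-2$, take $s$ independent sets of size $n\sqrt{\eps/s}$ and a clique on the remaining $(1-\sqrt{s\eps})n$ vertices, and join every two vertices in different parts. This graph has $\eps n^2/2+O(n)$ non-edges. Every copy of $K_r$ uses at least $\binom{r-s}2$ edges of the clique, so there are at most $(f_{r,s}(\eps)+o(1))n^2$ edge-disjoint copies, where
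\[
f_{r,s}(\eps)=\frac{(1-\sqrt{s\eps})^2}{(r-s)(r-s-1)}.
\]
By \eqref{eq:trivial}, $f_{r,0}(\eps)n^2$ is an upper bound as well. Put
\[
f_r(\eps)=\min_{0\le s\le r-2}f_{r,s}(\eps),
\]
where $s$ runs over integers. Our main result says that, away from the two ends of the range, these examples are optimal.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $r\ge3$ and
\begin{equation}\label{eq:range}
\frac{C}{r^2}\le\eps\le\frac1r-\frac{C\log r}{r^2}.
\end{equation}
If $e=(1-\eps+o(1))n^2/2$, then $\phi_r(n,e)=(f_r(\eps)+o(1))n^2$ as $n\to\infty$.
\end{thm}

We make a few remarks. The interval \eqref{eq:range} is non-empty only for large $r$, and it then covers all but an $O(\log r/r)$ fraction of $[0,1/(r-1)]$. The formula is false near both ends, and \eqref{eq:range} is best possible up to the value of $C$ and the logarithm (see Section~\ref{sec:conclusion}).

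The function $f_r$ has a simple limit. If $\gamma\in(0,1)$ is fixed and $r\to\infty$, then by Lemma~\ref{lem:f} below
\[
r^2f_r(\gamma/r)\longrightarrow\Big(\frac{1+\sqrt{1-\gamma}}2\Big)^2 .
\]
On this scale, the theorem of Balogh and Wigal gives the lower bound $1-\gamma$, and \eqref{eq:trivial} gives the upper bound $1$. Note that the limit tends to $1/4$, rather than $0$, as $\gamma\to1$. Thus a graph only slightly denser than the Tur\'an graph already packs about a quarter as many cliques as the complete graph.

Our second result holds for all $r$ and all densities. It shows that \eqref{eq:trivial} is always tight up to an absolute constant, and it improves the bound $2k/r$ by a factor of order $r$ when $k\le n^2/r^2$.

\begin{thm}\label{thm:uniform}
For every $r\ge3$ and $0\le k\le\binom n2-t_{r-1}(n)$,
\[
\phi_r(n,t_{r-1}(n)+k)\ge 2^{-12}\min\{k,\,n^2/r^2\}-o(n^2).
\]
\end{thm}

\subsection{Structure of the paper}

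Section~\ref{sec:overview} states fractional versions of the two theorems and outlines their proofs. Section~\ref{sec:tools} sets up notation and collects our tools. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:turan}, and Theorem~\ref{thm:main} in Section~\ref{sec:middle}. We finish with some open problems in Section~\ref{sec:conclusion}.

\section{Overview}\label{sec:overview}

A \emph{fractional $K_r$-packing} gives non-negative weights to the copies of $K_r$ so that each edge carries total weight at most $1$. Let $\nu_r^*(G)$ be the largest total weight of such a packing. Haxell and R\"odl \cite{HR} proved that $\nu_r(G)\ge\nu_r^*(G)-o(n^2)$ for fixed $r$. Changing one edge changes $\nu_r$ by at most $1$, and $t_{r-1}(n)=(1-\frac1{r-1})\frac{n^2}2-O_r(1)$. In view of the example above, it therefore suffices to prove the following two statements, which have no error terms.

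\begin{thm}\label{thm:uniform-frac}
Let $r\ge3$ and $k\ge0$. Every graph $G$ with $n$ vertices and $(1-\frac1{r-1})\frac{n^2}2+k$ edges satisfies $\nu_r^*(G)\ge2^{-12}\min\{k,n^2/r^2\}$.
\end{thm}

\begin{thm}\label{thm:main-frac}
There is an absolute constant $C$ such that, whenever \eqref{eq:range} holds, every graph $G$ with $n$ vertices and $(1-\eps)n^2/2$ edges satisfies $\nu_r^*(G)\ge f_r(\eps)n^2$.
\end{thm}

We work with the dual problem. A \emph{$K_r$-cover} of $G$ is a function $w:E(G)\to\mathbb R_{\ge0}$ whose sum over the edges of each copy of $K_r$ is at least $1$. By linear programming duality, $\nu_r^*(G)$ is the least total weight of a $K_r$-cover.

To prove Theorem~\ref{thm:uniform-frac}, we grow a clique on which a given cover is small. A potential function balances the size that the clique can still reach against the weight that it is likely to collect.

The difficulty in Theorem~\ref{thm:main-frac} is that $f_r$ is not convex. Symmetrisation, which is used in \cite{BW}, gives linear inequalities between $\nu_r^*$ and the number of edges, and so cannot reach $f_r$. We follow instead the broad plan of Gruslys and Letzter \cite{GL}. We pass to an optimal weighted graph, show that it has an \emph{exchange property}, by which edges can be traded for cover weight at a known rate, and then read off its structure. Our exchange property comes from the choice of the optimal graph, and the rate is accurate to within a factor arbitrarily close to $1$.

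We then set aside the vertices that already behave like the independent sets in our example, and call what remains the core. If the core has very large minimum degree, a theorem of Montgomery \cite{montgomery} shows that it is beaten by one of our examples. Otherwise we turn the non-neighbourhood of a vertex of minimum degree into a new independent set, in the spirit of Erd\H{o}s's proof of Tur\'an's theorem \cite{erdos70}. If this is not an improvement, then that non-neighbourhood contains an edge whose ends can be turned into two new independent sets, and this is an improvement.

\section{Tools}\label{sec:tools}

\subsection{Notation}

We write $u\sim v$ if $uv$ is an edge and $u\not\sim v$ otherwise; in particular, $v\not\sim v$. A cover $w$ is extended by zero to non-adjacent pairs. For a vertex set $Q$, we write $w(Q)$ for the sum of $w$ over the edges inside $Q$, and $w(Q,z)=\sum_{u\in Q}w(uz)$. Logarithms are natural. In Sections \ref{sec:tools}--\ref{sec:middle}, all constants implied by $O(\cdot)$ are absolute.

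\subsection{Weighted graphs}

Vertex weights were used in extremal problems by Motzkin and Straus \cite{MS}, and for two quantities at once by F\"uredi and Maleki \cite{FM}. For us, a \emph{weighted graph} $G$ is a finite graph together with vertex weights $x_v\ge0$ and a $K_r$-cover $w$. We write $x(S)=\sum_{v\in S}x_v$ and $|G|=x(V(G))$, and we define
\[
\nd(v)=\sum_{u\not\sim v}x_u,\qquad c(v)=\sum_u w(uv)x_u,
\]
\[
\sigma(G)=\sum_v\nd(v)x_v,\qquad \tau(G)=\sum_{uv\in E(G)}w(uv)x_ux_v=\frac12\sum_vc(v)x_v .
\]
We call $\nd(v)$ the \emph{non-degree} of $v$. A graph with $n$ vertices and $(1-\eps)n^2/2$ edges, taken with weights $1/n$ and an optimal cover, has $|G|=1$, $\sigma(G)=\eps$ and $\tau(G)=\nu_r^*(G)/n^2$.

We use two known results. Balogh and Wigal \cite{BW} proved that every graph with $n$ vertices and $(1-\frac1{r-1})\frac{n^2}2+k$ edges has $\nu_r^*\ge2k/r$. Montgomery \cite{montgomery} proved that, for $r\ge4$, every $n$-vertex graph with minimum degree at least $(1-\frac1{100r})n$ has a fractional $K_r$-decomposition, that is, $\nu^*_r(G)=e(G)/\binom r2$.

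\begin{lem}\label{lem:known}
Let $G$ be a weighted graph.
\begin{enumerate}
\item[(i)] We have $r(r-1)\tau(G)\ge|G|^2-(r-1)\sigma(G)$.
\item[(ii)] If $r\ge4$ and $\nd(v)<|G|/(100r)$ for all $v$, then $r(r-1)\tau(G)\ge|G|^2-\sigma(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace each vertex $v$ by an independent set of size $\lfloor Nx_v\rfloor$. The resulting graph has $(|G|^2-\sigma(G)+o(1))N^2/2$ edges, and $w$ lifts to a cover of it with total weight $(\tau(G)+o(1))N^2$. Apply the two results above and let $N\to\infty$.
\end{proof}

\subsection{The function $f_r$}

We need the approximate value and slope of $f_r$. It is convenient to use the variables
\begin{equation}\label{eq:vars}
t=r^2\eps,\qquad d=r-t,\qquad u=\sqrt{1-r\eps}=\sqrt{d/r}.
\end{equation}

\begin{lem}\label{lem:f}
Let $\eta>0$ be sufficiently small, and suppose that $t,d\ge\eta^{-2}$. Then
\[
f_r(\eps)=(1+O(\eta))\Big(\frac{1+u}{2r}\Big)^2 .
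\]
Moreover, every $s$ with $f_{r,s}(\eps)=f_r(\eps)$ satisfies
\[
-\frac{\partial}{\partial t}\log f_{r,s}(t/r^2)=\frac{1+O(\eta)}{ru(1+u)}.
\]
\end{lem}

\begin{proof}
Put $h=(1+u)/(2r)$, $s_*=t/(1+u)^2=r(1-u)/(1+u)$ and $p_*=r-s_*$. Then $h(r+s_*)=1$, $\eps=4h^2s_*$ and $hp_*=u$. Also $s_*\ge t/4$ and $p_*\ge ru=\sqrt{rd}\ge d$.

Given $s$, write $p=r-s$ and $\Delta=\sqrt s-\sqrt{s_*}$. Then
\[
1-\sqrt{s\eps}=h\big(r+s_*-2\sqrt{ss_*}\big)=h(p+\Delta^2),
\qquad
f_{r,s}(\eps)=h^2\Big(1+\frac{\Delta^2}p\Big)^2\frac p{p-1}.
\]
Taking $s=\lfloor s_*\rfloor$ shows that $h^2\le f_r(\eps)\le h^2(1+O(1/p_*))$, which gives the first assertion.

It also shows that a minimising $s$ has $\Delta^2=O(p/p_*)$. Since $|p-p_*|\le2\sqrt r\,|\Delta|$ and $p_*\ge\sqrt{rd}$, the ratio $z=p/p_*$ satisfies $|z-1|=O(\sqrt{z/d})$. Hence $z=1+O(\eta)$, so $\Delta=O(1)$ and $\sqrt{s/s_*}=1+O(\eta)$. Consequently $\sqrt{s/t}=(1+O(\eta))/(1+u)$ and $1-\sqrt{s\eps}=(1+O(\eta))u$. The second assertion follows, because its left-hand side equals $\sqrt{s/t}\big/\big(r(1-\sqrt{s\eps})\big)$.
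\end{proof}

\section{Close to the Tur\'an density}\label{sec:turan}

In this section we prove Theorem~\ref{thm:uniform-frac}. It follows from the next proposition, which is also used in the middle range.

\begin{prop}\label{prop:barrier}
Every weighted graph $G$ satisfies
\[
64\,\tau(G)\ge1-\exp\Big(-\frac{2|G|-\sigma(G)-(r-1)}{36}\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:uniform-frac}]
Take an optimal cover and give every vertex weight $(r-1)/n$. Then
\[
2|G|-\sigma(G)-(r-1)=2k(r-1)^2/n^2\qquad\text{and}\qquad\tau(G)=\nu_r^*(G)(r-1)^2/n^2.
\]
Since $1-e^{-y}\ge\frac12\min\{y,1\}$ for $y\ge0$, Proposition~\ref{prop:barrier} gives
\[
\nu_r^*(G)\ge\min\Big\{\frac k{2304},\frac{n^2}{128(r-1)^2}\Big\}.\qedhere
\]
\end{proof}

The quantity $2|G|-\sigma(G)=\sum_v(2-\nd(v))x_v$ is a linearisation of the Caro--Wei lower bound $\sum_vx_v/\nd(v)$ on the clique number \cite{caro,wei}. In the following proof it measures how many vertices can still be added to a clique.

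\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Put $\alpha=1/36$. A \emph{state} is a pair $(Q,y)$, where $Q$ is a possibly empty clique and $y$ is a vector with $0\le y_v\le x_v$ that is supported on the common neighbourhood of $Q$. Write $|y|$, $\sigma(y)$ and $\tau(y)$ for the parameters of $G$ with weights $y$, and define
\[
\Psi(Q,y)=\exp\Big(-\alpha\big(|Q|+2|y|-\sigma(y)-r+1\big)\Big)+w(Q)+8\sum_vw(Q,v)y_v+64\,\tau(y).
\]
We must show that $\Psi(\emptyset,x)\ge1$. Choose a state $(Q,y)$ that minimises $\Psi$ and, subject to this, maximises $|Q|$. If $y=0$ then $\Psi(Q,y)\ge1$: the first term is at least $1$ if $|Q|\le r-1$, and otherwise $w(Q)\ge1$. So suppose for a contradiction that $y\ne0$.

From now on we consider only vertices in the support of $y$, and we compute $\nd$ and $c$ with respect to $y$. Let $E$ be the exponential term in $\Psi(Q,y)$. Put $\kappa(v)=w(Q,v)$, $\delta(v)=1-\nd(v)$ and $S=\sum_v\delta(v)^2y_v$. Decreasing $y_v$ cannot decrease $\Psi$, so
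\begin{equation}\label{eq:kkt}
8\kappa(v)+64c(v)\le2\alpha E\,\delta(v).
\end{equation}
In particular, $0\le\delta(v)\le1$.

For each $v$, consider the state obtained by adding $v$ to $Q$ and setting $y$ to zero on $B_v=\{z:z\not\sim v\}$. Let $\Psi_v$ be its potential. We show that $\sum_vy_v\big(\Psi_v-\Psi(Q,y)\big)\le0$, which contradicts the choice of $(Q,y)$.

We start with the exponential term. The quantity $|Q|+2|y|-\sigma(y)$ increases by at least
\[
1-2\nd(v)+2\sum_{z\in B_v}\nd(z)y_z-\nd(v)^2=\delta(v)^2+2J_v=:I_v,
\qquad\text{where}\quad J_v=\sum_{z\in B_v}\big(\delta(v)-\delta(z)\big)y_z .
\]
By symmetry $\sum_vy_vJ_v=0$, so $\sum_vy_vI_v=S$. By the Cauchy--Schwarz inequality,
\[
J_v^2\le\sum_{z\in B_v}\big(\delta(v)^2+\delta(z)^2\big)y_z.
\]
Hence $\sum_vy_vJ_v^2\le2S$ and $\sum_vy_vI_v^2\le2S+16S=18S$. As $|I_v|\le3$, we have $e^{-\alpha I_v}\le1-\alpha I_v+\alpha^2I_v^2$. So the exponential term contributes at most $E(-\alpha+18\alpha^2)S=-\alpha ES/2$ to our sum.

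The other three terms increase in total by at most
\[
\kappa(v)+8c(v)-\sum_{z\in B_v}\big(8\kappa(z)+32c(z)\big)y_z .
\]
Their contribution is therefore at most
\[
\sum_vy_v\Big(\kappa(v)\big(1-8\nd(v)\big)+c(v)\big(8-32\nd(v)\big)\Big).
\]
If $\nd(v)\ge1/2$, the bracket is non-positive. Otherwise $\delta(v)>1/2$, and by \eqref{eq:kkt} the bracket is at most $\alpha E\delta(v)/4\le\alpha E\delta(v)^2/2$. So these terms contribute at most $\alpha ES/2$, as required.
\end{proof}

\section{Middle range}\label{sec:middle}

In this section we prove Theorem~\ref{thm:main-frac}. We begin by describing the weighted graph that we shall extract from a counterexample.

For an integer $0\le s\le r-2$ and a real $Z>s$, let $J_s(Z)$ be a formal object with parameters
\[
|J_s(Z)|=Z,\qquad\sigma(J_s(Z))=s,\qquad\tau(J_s(Z))=\frac{(Z-s)^2}{(r-s)(r-s-1)}=Z^2f_{r,s}(s/Z^2).
\]
It represents our example, with $s$ independent sets of weight $1$. A \emph{competitor} of a weighted graph $G$ is either some $J_s(Z)$, or a weighted graph with at most as many vertices as $G$.

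Given $G$ and a real $\lambda>0$, we write
\[
Z=|G|,\qquad W=2\lambda\tau(G),\qquad H=r-1-Z,
\]
and for a competitor $G'$ we put
\[
\Phi(G')=2|G'|-\sigma(G')-2\lambda\tau(G'),\qquad\Omega(G')=\sigma(G')-\frac{\sigma(G)}{Z^2}\,|G'|^2 .
\]
Note that $\Omega(G')=0$ exactly when $G'$ has the same density as $G$.

\begin{defn}\label{def:optimal}
Let $\beta>0$. The pair $(G,\lambda)$ is \emph{$\beta$-optimal} if the following hold.
\begin{enumerate}
\item[(O1)] Every vertex $v$ has $x_v>0$ and $\nd(v)+\lambda c(v)=1$.
\item[(O2)] $W\ge1/\beta$, $|H-W|\le\beta W$ and $\tau(G)\le1/4+\beta$.
\item[(O3)] (Exchange property.) Every competitor $G'$ with $\big||G'|-Z\big|\le2$ and $|\Omega(G')|\le10$ satisfies $\Phi(G')\le Z+\beta|\Omega(G')|$.
\item[(O4)] No two distinct vertices $v,v'$ have the same neighbourhood and satisfy $w(vz)=w(v'z)$ for all $z$.
\end{enumerate}
\end{defn}

By (O1) we have $\sigma(G)+W=Z$, so $\Phi(G)=Z$. Call a vertex \emph{free} if it is adjacent to all other vertices and $w$ vanishes on all its edges. The \emph{core} of $G$ is the set of vertices that are not free. The proof is divided into three propositions.

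\begin{prop}\label{prop:exists}
For every $\beta>0$ there is a constant $C$ with the following property. If some graph with $n$ vertices and $(1-\eps)n^2/2$ edges has $\nu_r^*<f_r(\eps)n^2$, where $r$ and $\eps$ satisfy \eqref{eq:range}, then there is a $\beta$-optimal pair.
\end{prop}

\begin{prop}\label{prop:dense}
Let $\beta=10^{-8}$. In a $\beta$-optimal pair, some vertex of the core has non-degree greater than $1/400$.
\end{prop}

\begin{prop}\label{prop:sparse}
Let $\beta=10^{-8}$. In a $\beta$-optimal pair, no vertex of the core has non-degree greater than $1/400$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main-frac}]
By Propositions \ref{prop:dense} and \ref{prop:sparse}, there is no $10^{-8}$-optimal pair. The theorem now follows from Proposition~\ref{prop:exists}.
\end{proof}

\subsection{Finding an optimal pair}

We would like to take the weighted graph that violates Theorem~\ref{thm:main-frac} by the largest factor, but it might lie at an end of the range. We therefore weaken the bound near the ends until it follows from Lemma~\ref{lem:known} and Proposition~\ref{prop:barrier}. We do so slowly enough to keep control of its slope.

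\begin{proof}[Proof of Proposition~\ref{prop:exists}]
Let $\eta$ be sufficiently small in terms of $\beta$, and put
\[
L=\eta^{-2},\qquad t_1=2L+4L/\eta,\qquad L'=2Le^{18/\eta}.
\]
Let $C\ge\max\{t_1,L'\}$ be large in terms of $\eta$. As \eqref{eq:range} forces $r\ge C$, we may assume that $r\ge4L$ and $L'\log r\le\eta^2r$.

We use the variables \eqref{eq:vars}, with $t$ in the interval $I=[L,r-L]$. Define
\[
\gamma(d)=\frac\eta d\,e^{-d/L'},\qquad
g(t)=\frac\eta r\max\{t_1-t,0\}+\int_d^{\max\{d,\,L'\log r\}}\gamma(z)\,dz,
\]
and let $F_0(t)=\log f_r(t/r^2)-g(t)$. Note that $g\ge0$, and that $g$ vanishes on the range \eqref{eq:range}.

\begin{claim}\label{claim:ends}
Let $G$ be a weighted graph with $|G|=1$ and $t=r^2\sigma(G)\in I$. Then $\tau(G)\ge1/(128r^2)$. If moreover $t\le2L$ or $d\le2L$, then $\log\tau(G)\ge F_0(t)$.
\end{claim}

\begin{proof}
Multiplying all vertex weights by $r$ and applying Proposition~\ref{prop:barrier}, we obtain
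\[
64r^2\tau(G)\ge1-e^{-(d+1)/36}\ge1/2.
\]
Recall that $f_r\le f_{r,0}=1/(r(r-1))$. Hence $\tau(G)\ge f_r/256\ge e^{-6}f_r$. If $d\le2L$ then $g(t)\ge(\eta/e)\log(L'/2L)\ge6$, and we are done.

If $t\le2L$, then Lemma~\ref{lem:known}(i) gives $\tau(G)\ge(1-t/r)f_r\ge e^{-4L/r}f_r$, while $g(t)\ge4L/r$.
\end{proof}

Next we estimate the slope of $F_0$. Put
\[
\theta(t)=\frac1{ru(1+u)}+\gamma(d)=\frac1{\sqrt{rd}+d}+\gamma(d).
\]
The first summand is at least $1/(2r)$, and $\gamma(d)\le\eta/r$ when $d\ge L'\log r$. So by Lemma~\ref{lem:f}, we have $-F_0'(t)=(1+O(\eta))\theta(t)$ at all but finitely many points of $I$. The logarithmic derivative of each summand has absolute value at most $2/L$, so
\begin{equation}\label{eq:slow}
\theta(t')=(1+O(\eta))\theta(t)\qquad\text{whenever } t,t'\in I\text{ and }|t'-t|\le100 .
\end{equation}

The assumed counterexample gives a weighted graph with total weight $1$ for which $V_0:=F_0(r^2\sigma)-\log\tau$ is positive. Let $N$ be its number of vertices. By smoothing the corners of $F_0$, choose a continuously differentiable function $F$ on $I$ with
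\[
|F-F_0|\le V_0/3\qquad\text{and}\qquad -F'=(1+O(\eta))\theta.
\]
Among weighted graphs with at most $N$ vertices, total weight $1$ and $r^2\sigma\in I$, let $G_0$ maximise
\[
V=F(r^2\sigma)-\log\tau
\]
and, subject to this, have as few vertices as possible. The maximum exists by compactness and Claim~\ref{claim:ends}, since we may assume that $w\le1$. It is at least $2V_0/3$.

Any parameters $(\sigma,\tau)$ with $\log\tau\ge F_0(r^2\sigma)$ give $V\le V_0/3$. Writing $\eps=\sigma(G_0)$ from now on, and defining $t,d,u$ accordingly, we deduce that
\[
\tau(G_0)<f_r(\eps)\qquad\text{and}\qquad 2L<t<r-2L.
\]

All vertex weights of $G_0$ are positive. It also satisfies (O4), because two vertices as in (O4) could be merged without changing $\sigma$ or $\tau$. Define $\lambda>0$ by
\begin{equation}\label{eq:lambda}
2\lambda\tau(G_0)\,r^2F'(t)=-1 .
\end{equation}
The partial derivative $\partial V/\partial x_v=2r^2F'(t)\big(\nd(v)+\lambda c(v)\big)$ does not depend on $v$. So $\nd(v)+\lambda c(v)$ is equal to its average, which is $m=\eps+2\lambda\tau(G_0)$. Let $G$ be obtained from $G_0$ by dividing all vertex weights by $m$. Then $Z=1/m$, and (O1) and (O4) hold.

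\begin{claim}\label{claim:sizes}
Property (O2) holds, and $Z\ge r/3+2$.
\end{claim}

\begin{proof}
Put $b=2\lambda\tau(G_0)r$ and $\mu=rm=1-u^2+b$. Then $Z=r/\mu$ and $W=rb/\mu^2$, so
\[
\frac{r-Z}W=\frac{\mu(\mu-1)}b=1-2u^2+b-\frac{u^2(1-u^2)}b .
\]
By \eqref{eq:lambda},
\[
\frac1b=(1+O(\eta))\,r\theta(t)=(1+O(\eta))\Big(\frac1{u(1+u)}+r\gamma(d)\Big).
\]
If $d\ge L'\log r$, then $r\gamma(d)\le\eta$, so $b=(1+O(\eta))u(1+u)$. Otherwise $u\le\eta$, so $b=O(\eta)$ and $u^2/b=O(u+d\gamma(d))=O(\eta)$. In both cases we obtain
\[
(r-Z)/W=1+O(\eta)\qquad\text{and}\qquad\mu=1+u+O(\eta).
\]
In particular, $Z\ge r/3+2$. Since $\theta(t)\le2/d$, we have $rb\ge d/3$, and so $W\ge L/15$. It follows that $H=(1+O(\eta))W$. Finally, Lemma~\ref{lem:f} gives $\tau(G)\le Z^2f_r(\eps)=1/4+O(\eta)$.
\end{proof}

It remains to prove (O3). Let $G'$ be a competitor as in (O3), and put
\[
Z'=|G'|,\qquad\eps'=\sigma(G')/Z'^2,\qquad T'=\tau(G')/Z'^2,\qquad t'=r^2\eps'.
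\]
Then $|t'-t|=r^2|\Omega(G')|/Z'^2\le90$, so $t'\in I$. We claim that
\[
F(t')-\log T'\le F(t)-\log\tau(G_0).
\]
If $G'$ is a weighted graph, this holds by the choice of $G_0$. If $G'=J_s(Z')$, then $T'\ge f_r(\eps')$, so the left-hand side is at most $V_0/3$. This proves the inequality, and it follows that $T'\ge\tau(G_0)\big(1+F(t')-F(t)\big)$. Using \eqref{eq:slow} and \eqref{eq:lambda}, we get
\[
2\lambda T'\ge2\lambda\tau(G_0)-(\eps'-\eps)-\beta|\eps'-\eps|,
\]
that is, $\eps'+2\lambda T'\ge1/Z-\beta|\eps'-\eps|$. Therefore
\[
\Phi(G')=2Z'-Z'^2(\eps'+2\lambda T')\le2Z'-\frac{Z'^2}Z+\beta|\Omega(G')|\le Z+\beta|\Omega(G')| .\qedhere
\]
\end{proof}

\subsection{A dense core}

For the rest of the section, $\beta=10^{-8}$ and $(G,\lambda)$ is a $\beta$-optimal pair. Put
\[
\delta(v)=1-\nd(v)=\lambda c(v).
\]
By (O1), all non-degrees and vertex weights are at most $1$, and every free vertex has weight exactly $1$. Let $\ell$ be the number of free vertices, let $K$ be the core, and put
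\[
Y=x(K)=Z-\ell,\qquad q=r-\ell=Y+H+1 .
\]
Then $W=\sum_{v\in K}\delta(v)x_v$. Together with (O2), this gives
\begin{equation}\label{eq:basic}
10^8\le W\le Y\qquad\text{and}\qquad Y+3\le q\le3Y .
\end{equation}
A clique on $q$ vertices of $K$ forms a copy of $K_r$ with the free vertices, so $w$ is a $K_q$-cover of the core. Note also that all non-neighbours of a vertex of $K$ lie in $K$.

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Suppose that $\nd(v)\le1/400$ for all $v\in K$. Put $a=\sum_{v\in K}\nd(v)x_v=Y-W$, so that $0<a\le Y/400$ and $\sigma(G)=\ell+a$. By \eqref{eq:basic} we have $1/400<Y/(100q)$. So Lemma~\ref{lem:known}(ii) applies to the core, with $q$ in place of $r$, and gives
\[
\tau(G)\ge\frac{Y^2-a}{q(q-1)} .
\]
Let $j=\lfloor a\rfloor$ and $G'=J_{\ell+j}(Z)$. Then $|\Omega(G')|=a-j<1$ and
\[
\Phi(G')-Z=a-j+W\Big(1-\frac{\tau(G')}{\tau(G)}\Big),
\qquad
\frac{\tau(G')}{\tau(G)}\le\Big(\frac{1-j/Y}{1-j/(q-1)}\Big)^2\Big(1-\frac a{Y^2}\Big)^{-1}.
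\]

If $j=0$, then $\Phi(G')-Z\ge a-Wa/(Y^2-a)\ge a/2>\beta a$, which contradicts (O3).

Now let $j\ge1$. We have $q-1=Y+H\ge3Y/2$, as $H\ge(1-\beta)W\ge Y/2$. Hence
\[
\frac{1-j/Y}{1-j/(q-1)}\le\frac{1-j/Y}{1-2j/(3Y)}\le1-\frac j{3Y}<1-\frac a{Y^2},
\]
where the last step uses $a\le2j$ and $Y>6$. So $\tau(G')<\tau(G)$. This gives $\Phi(G')-Z>a-j$, which again contradicts (O3).
\end{proof}

\subsection{End of the proof}

It remains to prove Proposition~\ref{prop:sparse}. Define
\[
M(y,z)=\begin{cases}\lambda w(yz)&\text{if }y\sim z,\\1&\text{if }y\not\sim z,\end{cases}
\qquad\qquad
M(B)=\sum_{y\in B}\sum_{z\in B}M(y,z)x_yx_z .
\]
Property (O1) says that $\sum_zM(y,z)x_z=1$ for every $y$. As $\Phi(G)=2x(V(G))-M(V(G))$, it follows that
\begin{equation}\label{eq:delete}
\Phi(G-B)=Z-M(B)\qquad\text{and}\qquad M(B)\le x(B)
\end{equation}
for every vertex set $B$. Deleting an edge $yz$ gives a competitor with $\Omega=2x_yx_z$ and $\Phi=Z+2x_yx_z(M(y,z)-1)$. So (O3) implies that
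\begin{equation}\label{eq:cap}
M(y,z)\le1+\beta\qquad\text{for all }y,z .
\end{equation}

We shall use the following operation twice. Let $Q\subseteq K$ be a clique of size $i\in\{1,2\}$ with $w(Q)<1$, and let $S\subseteq K$ be a set of common neighbours of $Q$. Form $G(Q,S)$ by deleting $K\setminus S$, adding $i$ new free vertices of weight $1$, and replacing the cover on the edges inside $S$ by
\[
w'(yz)=\frac1{1-w(Q)}\Big(w(yz)+\frac{w(Q,y)+w(Q,z)}{q-i-1}\Big).
\]

\begin{lem}\label{lem:operation}
$G(Q,S)$ is a competitor of $G$. Writing $A=\dfrac{2x(S)}{q-i-1}\displaystyle\sum_{z\in S}\lambda w(Q,z)x_z$, we have
\[
\Phi(G(Q,S))\ge Z+i-M(K\setminus S)-A-(W+A)\,\frac{w(Q)}{1-w(Q)} .
\]
\end{lem}

\begin{proof}
The number of vertices does not increase, since $Q\subseteq K\setminus S$. Every copy of $K_r$ in $G(Q,S)$ contains a clique $R\subseteq S$ of size $q-i$. Each vertex of $R$ lies in $q-i-1$ edges of $R$, so
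\[
w'(R)=\frac{w(R\cup Q)-w(Q)}{1-w(Q)}\ge1 .
\]
Thus $w'$ is a cover.

By \eqref{eq:delete}, deleting $K\setminus S$ decreases $\Phi$ by $M(K\setminus S)$. Each new free vertex increases $\Phi$ by $1$. Finally, if $X\le W$ is the contribution of the edges inside $S$ to $2\lambda\tau$ under $w$, then their contribution under $w'$ is at most $(X+A)/(1-w(Q))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Let $v$ be a vertex of largest non-degree in $K$, and suppose that $\nd(v)>1/400$. Put $\delta=\delta(v)$, so that
\[
\delta<399/400\qquad\text{and}\qquad\delta\le W/Y .
\]
Let $B=\{z:z\not\sim v\}$, which has weight $1-\delta$, and let $S=K\setminus B$. For $y\in B$, define
\[
E_y=\sum_{z\in B,\,z\sim y}x_z,\qquad D_y=\sum_{z\in B}\big(1-M(y,z)\big)x_z ,
\]
and put $E=\sum_{y\in B}E_yx_y$ and $D=\sum_{y\in B}D_yx_y$. Then $E_y,E\le1$ and $M(B)=(1-\delta)^2-D$. By \eqref{eq:cap}, we have $D_y\ge-\beta E_y$.

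We first apply the operation to the vertex $v$.

\begin{claim}\label{claim:one}
We have $D+\delta^2/2000\le\beta E$.
\end{claim}

\begin{proof}
Let $G'=G(\{v\},S)$. Here $x(S)=Y-1+\delta=q-2-H+\delta$, so Lemma~\ref{lem:operation} gives
\[
\Phi(G')-Z\ge1-(1-\delta)^2+D-\frac{2\delta(q-2-H+\delta)}{q-2}=D+\frac{\delta(2H-q\delta)}{q-2}.
\]
We have $q\delta=Y\delta+(H+1)\delta\le W+\frac{399}{400}(H+1)$. By (O2), it follows that $2H-q\delta\ge W/500$. Since $q\le3Y$,
\begin{equation}\label{eq:gain}
\Phi(G')-Z\ge D+\frac{\delta W}{1500\,Y}.
\end{equation}

We now bound $\Omega(G')$. Deleting $B$ decreases $\sigma$ by
\[
X=2\sum_{y\in B}\nd(y)x_y-\big((1-\delta)^2-E\big).
\]
The sum here is at least $(1-\delta)^2-E$, and by the choice of $v$ it is at most $(1-\delta)^2$. Hence $|X-(1-\delta)^2|\le E$. Write $\eps=\sigma(G)/Z^2$, so that $\eps Z=1-W/Z$ and $\eps\le1$. As $|G'|=Z+\delta$,
\[
\Omega(G')=1-X-2\eps Z\delta-\eps\delta^2=\big((1-\delta)^2-X\big)+\frac{2\delta W}Z-(1+\eps)\delta^2 .
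\]
Using $\delta\le W/Y$, we get $|\Omega(G')|\le E+4\delta W/Y\le5$. Now (O3) and \eqref{eq:gain} give $D+\delta W/(2000Y)\le\beta E$. The claim follows, again because $\delta\le W/Y$.
\end{proof}

\begin{claim}\label{claim:edge}
There is an edge $yy'$ inside $B$ such that
\[
\sum_{z\in S}\big(M(y,z)+M(y',z)\big)x_z\le0.015 .
\]
\end{claim}

\begin{proof}
Suppose first that $E=0$. Then $B$ is independent and $D=0$, so $\delta=0$ by Claim~\ref{claim:one}. Thus $x(B)=1$. By (O1), every vertex of $B$ is adjacent to all vertices outside $B$, and $w$ vanishes on its edges. Now (O4) gives $B=\{v\}$, so $v$ is free, a contradiction.

Hence $E>0$. As $D\ge-\beta E$, Claim~\ref{claim:one} gives $\delta^2\le4000\beta$, so $\delta<0.007$. The numbers $D_y^+=D_y+\beta E_y$ are non-negative. Summing over ordered pairs of adjacent vertices $y,y'\in B$, we have
\[
\sum x_yx_{y'}\big(D_y^++D_{y'}^+\big)=2\sum_{y\in B}x_yE_yD_y^+\le2(D+\beta E)\le4\beta E,
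\]
while $\sum x_yx_{y'}=E$. So some edge $yy'$ inside $B$ has $D_y+D_{y'}\le4\beta$. By (O1),
\[
\sum_{z\in S}M(y,z)x_z=1-\sum_{z\in B}M(y,z)x_z=\delta+D_y,
\]
and similarly for $y'$. The sum in the claim is therefore at most $2\delta+4\beta\le0.015$.
\end{proof}

Finally, we apply the operation to the edge $Q=\{y,y'\}$ given by Claim~\ref{claim:edge}. By \eqref{eq:cap} and (O2),
\[
w(Q)\le\frac{1+\beta}\lambda=\frac{2(1+\beta)\tau(G)}W\le\frac{0.51}W .
\]
Let $S'$ be the set of common neighbours of $y$ and $y'$ in $S$, and let $G''=G(Q,S')$. By Claim~\ref{claim:edge} we have $x(S\setminus S')\le0.015$, so \eqref{eq:delete} gives
\[
M(K\setminus S')\le x(K\setminus S')\le1.015.
\]
Since $x(S')\le Y\le q-3$, the same claim shows that $A\le0.03$ in Lemma~\ref{lem:operation}. That lemma now gives
\[
\Phi(G'')-Z\ge2-1.015-0.03-0.52>0.4 .
\]
On the other hand, $\big||G''|-Z\big|\le2$, and $|\sigma(G'')-\sigma(G)|\le2$ because all non-degrees in $G$ are at most $1$. As $\sigma(G)\le Z$ and $Z\ge1$, it follows that $|\Omega(G'')|\le2+4+4=10$. So (O3) gives $\Phi(G'')-Z\le10\beta$, a contradiction.
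\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} leaves two intervals of densities open, and in both of them a different formula is needed. At the dense end, if $0<\eps\le1/r^2$ then $1-\sqrt{s\eps}\ge(r-s)/r$ for every $s$. So $f_r(\eps)=1/(r(r-1))$, which exceeds the bound given by \eqref{eq:trivial}. Throughout the interval $\eps\le C/r^2$, the bound \eqref{eq:trivial} and that of Balogh and Wigal agree up to a factor $1+O(1/r)$.

At the other end, for all $\eps\le1/(r-1)$ we have $1-\sqrt{s\eps}\ge(r-s-1)/(2(r-1))$, and so $f_r(\eps)\ge1/(8(r-1)^2)$. By \eqref{eq:trivial}, the formula fails when $k/n^2$ tends to a smaller limit than this. Theorem~\ref{thm:uniform} gives the order of magnitude in this interval.

The logarithm in \eqref{eq:range} is needed only because the slope of $F_0$ has to change slowly, and we expect that it can be removed.

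\begin{prob}
Does Theorem~\ref{thm:main} hold for $C/r^2\le\eps\le1/r$?
\end{prob}

We have not tried to optimise the constant $C$, and our proof says nothing about the exact answer for small $r$. The examples of this paper, those of Bai, He, Ma and Yan \cite{BHMY} near the Tur\'an density, and the graphs with few triangular edges of \cite{FM,GL} all have a similar form. This suggests the following question.

\begin{prob}
Let $r\ge4$. Is $\phi_r(n,e)$ always attained, up to $o(n^2)$, by a graph consisting of one clique and at most $r-1$ independent sets, in which every two parts are either completely joined or not joined at all?
\end{prob}

\end{document}
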